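\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator*{\Osc}{Osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Derivatives of functions of finite energy\\ under sub-Gaussian heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

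\begin{document}
\maketitle

\begin{abstract}
We consider strong local regular Dirichlet forms with sub-Gaussian heat kernel estimates on geodesic spaces. We prove that every function of finite energy has a first-order Taylor expansion in finitely many reference functions, almost everywhere with respect to the energy measures. The remainder is negligible on balls as the radius tends to zero without restriction, in $L^q$ for every subcritical $q$, and uniformly in the strongly recurrent case. The index is arbitrary, and neither self-similarity nor doubling of the energy measures is assumed. This extends a theorem of Hino, which concerns post-critically finite fractals of index one and a subsequence of scales.
\end{abstract}

\section{Introduction}

Sobolev functions on Euclidean space are differentiable almost everywhere in the $L^q$ sense, as Calder\'on and Zygmund \cite{CZ} showed. After the work of Cheeger \cite{Ch}, this was extended to doubling spaces with a Poincar\'e inequality for upper gradients; see for instance Bj\"orn \cite{Bj}. Diffusions on fractals lie outside that theory. When the walk dimension exceeds two, the energy measures are singular to the underlying measure \cite{Ku,KM}, and the space has no differentiable structure in Cheeger's sense \cite{EM2}.

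Hino \cite[Theorem~5.4]{H10} found a substitute on post-critically finite (p.c.f.) self-similar sets of index one. He compared a function $f$ of finite energy with a reference function $g$, and proved that
\[
f(y)-f(x)=\frac{df}{dg}(x)\,(g(y)-g(x))+R_x(y)
\]
for almost every $x$ with respect to the energy measure of $g$. Here $R_x$ is negligible against the oscillation of $g$ on the cells containing $x$, along a subsequence of levels that depends on $g$. In \cite[Remark~5.5]{H10} he predicted that self-similarity is unnecessary, and that $p$ reference functions will do when the index is $p$. He later obtained an expansion for every finite index \cite{H13b}, but there the remainder is small only in the sense that its energy density vanishes at $x$; its values are not estimated. Pointwise expansions on finitely ramified fractals also appear in Pelander and Teplyaev \cite{PT} and in Koskela and Zhou \cite{KZ}. The index itself is now much better understood. It equals one on p.c.f.\ sets with a regular harmonic structure \cite{H13a}. Under sub-Gaussian heat kernel estimates it is finite \cite{EM1}, and in fact at most the spectral dimension \cite{CM}.

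In this article we prove both predictions for all geodesic spaces with sub-Gaussian heat kernel estimates, and we remove the subsequence (Theorem~\ref{th:main}). The remainder and the reference functions are measured on the same ball $B(x,r)$, in the same $L^q$ norm, and their ratio tends to zero as $r\to0$. If the volume exponent is $d_f$ and the walk dimension is $d_w$, the result holds for all finite $q$ with $(d_f-d_w)q<2d_f$, and for $q=\infty$ when $d_f<d_w$. Thus the uniform expansion holds on every planar Sierpinski carpet, and an $L^q$ expansion holds on the carpets of every dimension. The range of $q$ is optimal, except that we do not decide the single exponent $q=2d_f/(d_f-d_w)$ when $d_f>d_w$. We also remove the subsequence from Hino's statement for cells.

The main difficulty is that no doubling property of the energy measures is available. The Poincar\'e inequality bounds the remainder by energy on a larger ball, whereas its reverse bounds the reference function from below by energy on a smaller one. For finite $q$ we close this gap with a Marcinkiewicz integral \cite{St} and a chaining and duality argument in the manner of Bojarski \cite{Bo}. For $q=\infty$ the chain cannot be summed in this way. We then prove a quantitative form of the statement that the index is one, and combine it with a martingale square function, in the spirit of Dorronsoro \cite{Do}. The device of pushing energy measures forward to Euclidean space is taken from \cite{H13a,EM1}; we apply to the image an inequality of Serre \cite{Se}.

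The article proceeds as follows. Section~2 gives the framework and the main theorem. Section~3 collects lemmas on measures and harmonic functions. Sections~4 and~5 treat harmonic reference functions for $q<\infty$ and $q=\infty$, respectively. In Section~6 we complete the proof, discuss the range of $q$, and return to p.c.f.\ fractals.

\section{Concept of derivatives on metric measure spaces}

Let $(K,d)$ be a complete, locally compact geodesic space with more than one point, $\mu$ a Radon measure with full support, and $(\cE,\cF)$ a strong local regular Dirichlet form on $L^2(K,\mu)$. We write $\nu_{f,g}$ for the mutual energy measure, normalized by $\nu_{f,g}(K)=2\cE(f,g)$, and $\nu_f=\nu_{f,f}$. The Schwarz inequality and the Leibniz and chain rules \cite[Section~3.2]{FOT} are used freely.

Fix a finite minimal energy-dominant measure $\nu$. Its null sets are the common null sets of all the $\nu_f$ \cite[Lemmas~2.3 and 2.4]{H10}. Put $Z_{f,g}=d\nu_{f,g}/d\nu$ and $Z_f=Z_{f,f}$. The \emph{pointwise index} $p(x)$ is the $\nu$-essentially smallest function that dominates the rank of $(Z_{f_i,f_j}(x))_{i,j}$ for every finite family in $\cF$. It is positive $\nu$-a.e., and it can be computed from any sequence that is dense in $\cF$ \cite[Propositions~2.10 and 2.11]{H10}.

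Let $B(x,r)$ be the open ball, $V(x,r)=\mu(B(x,r))$, and $u_B$ the $\mu$-average of $u$ on $B$. Let $\Psi$ be a homeomorphism of $[0,\infty)$. We assume throughout that, for some $\alpha>0$ and $\beta\ge\beta_0>1$,
\[
\frac{V(x,r)}{V(y,s)}\le C\Bigl(\frac rs\Bigr)^{\alpha},\qquad
C^{-1}\Bigl(\frac rs\Bigr)^{\beta_0}\le\frac{\Psi(r)}{\Psi(s)}\le C\Bigl(\frac rs\Bigr)^{\beta}
\qquad(0<s\le r,\ y\in B(x,r)),
\]
and that there is a heat kernel with the \emph{sub-Gaussian estimates}
\begin{align*}
p_t(x,y)&\le\frac{C}{V(x,\Psi^{-1}(t))}\exp\Bigl(-c\sup_{s>0}\Bigl\{\frac{c\,d(x,y)}s-\frac t{\Psi(s)}\Bigr\}\Bigr),\\
p_t(x,y)&\ge\frac{c}{V(x,\Psi^{-1}(t))}\qquad\text{if }d(x,y)\le c\Psi^{-1}(t).
\end{align*}
Examples are the Brownian motions on nested fractals \cite{Kum} and on generalized Sierpinski carpets \cite{BB}, with their geodesic metrics. Set
\[
\rho(x,r)=\frac{\Psi(r)}{V(x,r)},\qquad e_u(x,r)=\bigl\{\rho(x,r)\,\nu_u(B(x,r))\bigr\}^{1/2},
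\]
and let $\|\cdot\|_{q,x,r}$ be the $L^q$ norm for the probability measure $\mu|_{B(x,r)}/V(x,r)$. A function $h\in\cF$ is \emph{harmonic} in an open set $U$ if $\cE(h,v)=0$ for all continuous $v\in\cF$ with compact support in $U$.

The heat kernel estimates enter only through the following known consequences, valid with some $A\ge1$ and $\gamma>0$. See \cite[Theorem~2.8 and Lemma~3.3]{KM} for the first three, and \cite{BGK,GHL} for the last, which comes from the Harnack inequality.
\begin{itemize}
\item[(P1)] $\|u-u_{B(x,r)}\|_{2,x,r}\le Ce_u(x,Ar)$ for $u\in\cF$.
\item[(P2)] There is a \emph{cutoff function for $B(x,r)$}: a function $\ph\in\cF$ supported in $B(x,2r)$ such that $0\le\ph\le1$, $\ph=1$ on $B(x,r)$, and $\cE(\ph)\le C/\rho(x,r)$.
\item[(P3)] If $h\in\cF$ is bounded and harmonic in $B(x,2r)$, then $e_h(x,r)\le C\|h-b\|_{2,x,2r}$ for all $b\in\R$.
\item[(P4)] If $h\in\cF$ is bounded and harmonic in $B(x,r)$, then it is continuous there, and $\Osc_{B(x,s)}h\le C(s/r)^\gamma\Osc_{B(x,r)}h$ for $s\le r$.
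\end{itemize}
Here $\cE(u)=\cE(u,u)$ and $\Osc=\sup-\inf$.

\begin{definition}\label{def:sub}
An exponent $q\in[1,\infty]$ is \emph{subcritical} if there are $\theta\in(0,1]$ and $C>0$ such that
\begin{equation}\label{eq:sub}
\frac{\Psi(s)}{\Psi(r)}\le C\Bigl(\frac sr\Bigr)^{2\theta}\Bigl(\frac{V(y,s)}{V(x,r)}\Bigr)^{1-2/q}
\qquad(0<s\le r\le1,\ y\in B(x,r)).
\end{equation}
The form is \emph{strongly recurrent} if $q=\infty$ is subcritical.
\end{definition}

Every $q\le2$ is subcritical. If $V(x,r)\asymp r^{d_f}$ for $r\le1$ and $\Psi(r)=r^{d_w}$, then $q$ is subcritical exactly when $d_f(1-2/q)<d_w$.

By the value $u(x)$ of $u\in\cF$ we mean $\lim_{r\to0}u_{B(x,r)}$, whenever this limit exists. For $g=(g_1,\dots,g_p)\in\cF^p$, put
\[
\bZ(x)=(Z_{g_i,g_j}(x))_{i,j=1}^p,\qquad K_g=\{x\in K\mid p(x)=p,\ \det\bZ(x)>0\}.
\]
Since the index is finite (\cite[Theorem~5.7]{EM1}, \cite[Theorem~1.1]{CM}), countably many of the sets $K_g$ cover $K$ up to a $\nu$-null set. Indeed, it suffices to take the $g_i$ from a dense sequence.

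\begin{theorem}\label{th:main}
Let $q\in[1,\infty]$ be subcritical, $g\in\cF^p$, and $f\in\cF$. For $\nu$-a.e.\ $x\in K_g$, the values $f(x)$ and $g(x)$ exist, and there is a unique vector $\frac{df}{dg}(x)\in\R^p$ for which the function
\[
R_x(y)=f(y)-f(x)-\frac{df}{dg}(x)\cdot(g(y)-g(x))
\]
satisfies
\begin{equation}\label{eq:main}
\lim_{r\to0}\frac{\|R_x\|_{q,x,r}}{\bigl\|\,|g-g(x)|\,\bigr\|_{q,x,r}}=0.
\end{equation}
For any other vector, even the lower limit of this ratio is positive. Moreover, $\nu$-a.e.\ on $K_g$,
\begin{equation}\label{eq:formula}
\frac{df}{dg}=\bZ^{-1}(Z_{f,g_i})_{i=1}^p,\qquad \frac{d\nu_f}{d\nu}=\frac{df}{dg}\cdot\bZ\,\frac{df}{dg}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:sup}
Suppose that the form is strongly recurrent. Then $\cF\subset C(K)$ and $p(x)=1$ $\nu$-a.e. For any $f,g\in\cF$, with $\frac{df}{dg}=d\nu_{f,g}/d\nu_g$, we have
\[
\lim_{r\to0}\frac{\sup_{y\in B(x,r)}\bigl|f(y)-f(x)-\frac{df}{dg}(x)(g(y)-g(x))\bigr|}{\Osc_{B(x,r)}g}=0
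\qquad\text{for $\nu_g$-a.e.\ }x.
\]
If $\nu_g$ is a minimal energy-dominant measure, then $\cE(f)=\frac12\int_K(\frac{df}{dg})^2\,d\nu_g$.
\end{corollary}

The equality $p(x)=1$ in the corollary is known from \cite{CM}; here it is a byproduct of the proof. Below, $C$ denotes constants that depend only on the space, the form and $q$, unless a subscript shows otherwise. When $x$ and $q$ are understood, we abbreviate
\[
N_r(u)=\|u-u(x)\|_{q,x,r}.
\]

\section{Energy measures and harmonic functions}

We begin with facts on arbitrary measures. The first is standard for non-doubling measures; compare \cite{Hy}.

\begin{lemma}\label{lem:meas}
Let $\sigma$ and $m$ be finite Borel measures on $K$, and let $\eps\in(0,1]$.
\begin{enumerate}
\item[(i)] For $m$-a.e.\ $x$, $\limsup_{s\to0}\sigma(B(x,s))/m(B(x,5s))$ is at most the density at $x$ of the part of $\sigma$ that is absolutely continuous with respect to $m$.
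\item[(ii)] $\int_{B(z,r)}m(B(x,\eps r))^{-1}\,m(dx)\le C_\eps$ for all $z$ and $r$.
\item[(iii)] If $E\subset K$ is compact, then for $m$-a.e.\ $x\in E$,
\[
\int_{B(x,r)}\Bigl(\frac{d(z,E)}r\Bigr)^\eps\sigma(dz)=o\bigl(m(B(x,r/4))\bigr)\qquad(r\to0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda>0$ be rational and $\sigma'=(\sigma-\lambda m)^+$. There is a Borel set $P$ with $\sigma'(P)=0$ that contains $m$-almost every point where the density is less than $\lambda$. Given $\eta,\eta'>0$, take an open set $U\supset P$ with $\sigma'(U)<\eta\eta'$. Apply the $5r$-covering lemma to the small balls $B(x,s)\subset U$ with $\sigma'(B(x,s))>\eta\,m(B(x,5s))$. It shows that the points of $P$ where $\limsup_{s\to0}\sigma'(B(x,s))/m(B(x,5s))>\eta$ have outer $m$-measure at most $\eta'$. So this upper limit vanishes $m$-a.e.\ on $P$. Since $\sigma\le\lambda m+\sigma'$, the claim follows.

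(ii) Cover $B(z,r)$ by at most $C_\eps$ balls $B'$ of radius $\eps r/2$. For $x\in B'$ we have $m(B(x,\eps r))\ge m(B')$.

(iii) Denote the left-hand side by $M(x,r)$. By Fubini's theorem and (ii),
\[
\sum_{n\ge0}\int_E\frac{M(x,2^{-n})}{m(B(x,2^{-n-3}))}\,m(dx)
\le C\int_K\sum_{n:\,2^nd(z,E)<1}(2^nd(z,E))^\eps\,\sigma(dz)<\infty.
\]
Hence the integrands on the left tend to zero $m$-a.e.\ on $E$. For $2^{-n-1}<r\le2^{-n}$ we have $M(x,r)\le2M(x,2^{-n})$ and $r/4>2^{-n-3}$.
\end{proof}

\begin{lemma}\label{lem:harm}
If $h\in\cF$ is bounded and harmonic in $B(z,t)$, then
\[
e_h(z,s)\le C(s/t)^\gamma\|h-b\|_{1,z,t}\qquad(s\le t/4,\ b\in\R).
\]
\end{lemma}

\begin{proof}
Put $\delta(y)=t-d(z,y)$ and $M=\sup_{B(z,t)}\delta^\alpha|h-b|$. For $y\in B(z,t)$ and $\eta<1/2$, compare $h(y)$ with its average on $B(y,\eta\delta(y))$. By (P4),
\[
|h(y)-b|\le C\eta^\gamma\sup_{B(y,\delta(y)/2)}|h-b|+C\Bigl(\frac t{\eta\delta(y)}\Bigr)^\alpha\|h-b\|_{1,z,t}.
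\]
As $\delta\ge\delta(y)/2$ on $B(y,\delta(y)/2)$, this gives $M\le C\eta^\gamma M+C(t/\eta)^\alpha\|h-b\|_{1,z,t}$. Taking $\eta$ small, we get $\Osc_{B(z,t/2)}h\le C\|h-b\|_{1,z,t}$. Finally, (P3) and (P4) yield $e_h(z,s)\le C\Osc_{B(z,2s)}h\le C(s/t)^\gamma\Osc_{B(z,t/2)}h$.
\end{proof}

Let $\cD$ be the set of bounded $h\in\cF$ that are harmonic in a neighborhood of $\nu$-almost every point. It plays the role of the piecewise harmonic functions in \cite{H10}. A similar approximation is used in \cite{KM}.

\begin{lemma}\label{lem:dense}
$\cD$ is dense in $\cF$.
\end{lemma}

\begin{proof}
Let $f\in\cF$ be continuous with compact support, and let $\eps$ be small. Cover the support by finitely many balls $B_i=B(x_i,\eps_i)$, $\eps_i\le\eps$, with $\nu$-null boundaries. Put $O_i=B_i\setminus\bigcup_{j<i}\overline{B_j}$, and let $\cF_i$ be the closure in $\cF$ of the continuous functions in $\cF$ supported in $O_i$. These spaces are mutually orthogonal for $\cE$ and in $L^2$. A function $v\in\cF_i$ vanishes on a ball of radius $\eps$ inside $B(x_i,3\eps)$, so (P1) gives $\|v\|_{L^2}^2\le C\Psi(\eps)\cE(v)$. Thus $(\cF_i,\cE)$ is a Hilbert space.

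Let $v_i$ be the $\cE$-orthogonal projection of $f$ onto $\cF_i$. Then $f-v_i$ is the unique minimizer of $\cE$ on $f+\cF_i$. Its truncation at $\pm\sup|f|$ also lies in $f+\cF_i$, because $\cF_i$ consists of the functions vanishing quasi-everywhere outside $O_i$ \cite[Sections~2.3 and 4.4]{FOT}. Hence $v_i$ is bounded. With $v=\sum_iv_i$, the function $f-v$ is harmonic in each $O_i$ and vanishes outside $\bigcup_iB_i$, so it belongs to $\cD$.

We have $\cE(v)=\cE(f,v)\le\cE(f)$ and $\|v\|_{L^2}^2\le C\Psi(\eps)\cE(f)$. Therefore $v\to0$ weakly in $\cF$ as $\eps\to0$. Then $\cE(v)=\cE(f,v)\to0$, so the convergence is strong.
\end{proof}

The next two sections share the following constructions. Let $f\in\cF$, $h\in\cD$ and $\lambda>0$. Call a compact set $E$ \emph{$\lambda$-good} if there is $s_0\in(0,1]$ such that, for every $z\in E$, $h$ is harmonic in $B(z,s_0)$ and
\begin{equation}\label{eq:good}
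\nu_f(B(z,s))\le\lambda\,\nu_h(B(z,5s))\qquad(s\le s_0).
\end{equation}
By Lemma~\ref{lem:meas}(i) and inner regularity, countably many $\lambda$-good sets cover $\{Z_f<\lambda Z_h\}$ up to a $\nu$-null set.

For such a set $E$, let $\sigma_t$ be the restriction of $\nu_f$ to $\{z\mid d(z,E)\ge t\}$. Then
\begin{equation}\label{eq:split}
\nu_f(B(z,t))\le\lambda\,\nu_h(B(z,17t))+\sigma_t(B(z,t))\qquad(z\in K,\ t\le s_0/3).
\end{equation}
Indeed, if $d(z,E)<2t$, apply \eqref{eq:good} with $s=3t$ at a nearest point of $E$. Otherwise $\nu_f=\sigma_t$ on $B(z,t)$. Moreover, Lemma~\ref{lem:meas}(iii) and Chebyshev's inequality show that, for $\eps\in(0,1]$ and $\nu_h$-a.e.\ $x\in E$,
\begin{equation}\label{eq:far}
M_\eps(x,r):=\sup_{t>0}\Bigl(\frac tr\Bigr)^\eps\sigma_t(B(x,r))=o\bigl(\nu_h(B(x,r/4))\bigr).
\end{equation}
For $x\in E\cap\operatorname{supp}\nu_h$ and $r\le s_0$, Lemma~\ref{lem:harm} gives
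\begin{equation}\label{eq:lower}
0<\rho(x,r)\,\nu_h(B(x,r/4))\le CN_r(h)^2 .
\end{equation}

Finally, given a ball $B(x,r)$, put
\[
\kappa=\frac1{2000A},\qquad s_j=(1-\kappa)^jr,\qquad t_j=2\kappa s_j,\qquad\delta(z)=r-d(x,z).
\]
For $y\in B(x,r)$, choose a geodesic from $x$ to $y$, and let $z_j$ be its point at distance $\min\{d(x,y),r-s_j\}$ from $x$. Then $z_0=x$, we have $z_j=y$ whenever $s_j\le\delta(y)$, and
\begin{equation}\label{eq:chain}
d(z_j,z_{j+1})\le\kappa s_j,\qquad d(z_j,y)\le s_j,\qquad\delta(z_j)=\max\{\delta(y),s_j\}.
\end{equation}
In particular, $B(z_j,s_j)\subset B(x,r)$.

\section{Derivatives in the mean}

\begin{proposition}\label{prop:mean}
Let $q<\infty$ be subcritical, $f\in\cF$ and $h\in\cD$. For $\nu_h$-a.e.\ $x$, the value $f(x)$ exists, $N_r(h)>0$ for all small $r$, and
\begin{equation}\label{eq:comph}
\limsup_{r\to0}\frac{N_r(f)}{N_r(h)}\le C\Bigl(\frac{Z_f(x)}{Z_h(x)}\Bigr)^{1/2}.
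\end{equation}
\end{proposition}

\begin{proof}
Put $\bar q=\max\{q,2\}$, and let $\theta$ be as in \eqref{eq:sub} for $\bar q$. Let $\lambda$ be rational, $E$ a $\lambda$-good set, and $x\in E\cap\operatorname{supp}\nu_h$ a point where \eqref{eq:far} holds with $\eps=\theta$. It suffices to show that $f(x)$ exists and that the upper limit is at most $C\sqrt\lambda$. Let $r\le s_0$.

We first treat the center. For $s\le\kappa r$ and $s'\in[s/2,s]$, (P1), \eqref{eq:good} and Lemma~\ref{lem:harm} give
\[
|f_{B(x,s')}-f_{B(x,s)}|\le Ce_f(x,As)\le C\sqrt\lambda\,e_h(x,5As)\le C\sqrt\lambda\,(s/r)^\gamma N_r(h).
\]
Hence $f(x)$ exists, and
\begin{equation}\label{eq:center}
|f(x)-f_{B(x,\kappa r)}|\le C\sqrt\lambda\,N_r(h).
\end{equation}

Next let $y\in B(x,r)$ be a Lebesgue point of $f$. The balls $B(z_j,\kappa s_j)$ and $B(z_{j+1},\kappa s_{j+1})$ lie in $B(z_j,t_j)$. So, by (P1) and \eqref{eq:split},
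\begin{equation}\label{eq:tele}
|f(y)-f_{B(x,\kappa r)}|\le C\sum_{j\ge0}e_f(z_j,At_j)
\le C\sqrt\lambda\sum_{j\ge0}e_h(z_j,17At_j)+C\sum_{j\ge0}G_j(y).
\end{equation}
Here
\[
G_j(y)^2=\frac{\Psi(s_j)\,\sigma^{(j)}(B(y,2s_j))}{V(y,s_j)},
\]
and $\sigma^{(j)}$ is the restriction of $\sigma_{At_j}$ to $B(x,r)$. We estimate the two sums separately.

Let $H=|h-h(x)|$ on $B(x,r)$. Since $17At_j\le\delta(z_j)/8$, Lemma~\ref{lem:harm} gives
\[
e_h(z_j,17At_j)\le C\Bigl(\frac{s_j}{\delta(z_j)}\Bigr)^\gamma H_{B(z_j,\delta(z_j)/2)}.
\]
The terms with $s_j\le\delta(y)$ add up to at most $CH_{B(y,\delta(y)/2)}$. For the other terms $\delta(z_j)=s_j$. A point $z\in B(z_j,s_j/2)$ then satisfies $s_j/2<\delta(z)<3s_j/2$ and $d(y,z)<3\delta(z)$. In particular, each $z$ lies in boundedly many of these balls. Consequently
\[
\sum_je_h(z_j,17At_j)\le C\,TH(y),\qquad
TH(y):=\int_{B(x,r)}\frac{1_{\{d(y,z)<3\delta(z)\}}}{V(z,\delta(z))}\,H(z)\,\mu(dz).
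\]
For $\psi\ge0$ supported in $B(x,r)$, Fubini's theorem gives $\int\psi\,TH\,d\mu\le C\int_{B(x,r)}H\,\psi^*\,d\mu$, where $\psi^*$ is the Hardy--Littlewood maximal function for $\mu$. The exponent conjugate to $q$ is greater than one. The maximal theorem and duality therefore yield
\begin{equation}\label{eq:hardy}
\|TH\|_{q,x,r}\le CN_r(h).
\end{equation}

For the second sum, let $m_j=\sigma^{(j)}(K)$ and $v_j=\inf_{y\in B(x,r)}V(y,s_j)$. Then $\int G_j^2\,d\mu\le C\Psi(s_j)m_j$, and $G_j^2\le\Psi(s_j)m_j/v_j$ on $B(x,r)$. By interpolation and \eqref{eq:sub},
\[
\|G_j\|_{\bar q,x,r}^2\le C\,\frac{\Psi(s_j)m_j}{V(x,r)}\Bigl(\frac{V(x,r)}{v_j}\Bigr)^{1-2/\bar q}
\le C\Bigl(\frac{s_j}r\Bigr)^{2\theta}\rho(x,r)\,m_j .
\]
Also $m_j\le C(r/s_j)^\theta M_\theta(x,r)$. Thus, by \eqref{eq:far} and \eqref{eq:lower},
\begin{equation}\label{eq:G}
\sum_j\|G_j\|_{q,x,r}\le C\{\rho(x,r)M_\theta(x,r)\}^{1/2}=o(N_r(h)).
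\end{equation}
Together, \eqref{eq:center}--\eqref{eq:G} give $N_r(f)\le(C\sqrt\lambda+o(1))N_r(h)$.
\end{proof}

\section{Derivatives in the uniform sense}

The estimate \eqref{eq:hardy} is not available for $q=\infty$, so another argument is needed. In this section the form is strongly recurrent, that is,
\begin{equation}\label{eq:rec}
\rho(y,s)\le C(s/r)^{2\theta}\rho(x,r)\qquad(0<s\le r\le1,\ y\in B(x,r)).
\end{equation}
Summing (P1) over the balls $B(y,2^{-k}t)$ shows that $u(y)$ exists for all $u\in\cF$ and $y\in K$. It also shows that $|u(y)-u_{B(z,2t)}|\le Ce_u(z,2At)$ for $y\in B(z,t)$ and $t\le1$. Hence $\cF\subset C(K)$ and, after doubling $A$ once and for all,
\begin{equation}\label{eq:morrey}
\Osc_{B(z,t)}u\le Ce_u(z,At)\qquad(t\le1).
\end{equation}

We use two results from the literature. The first is the existence of adjacent dyadic systems \cite[Theorems~2.2 and 4.1]{HK}. There are $\zeta\in(0,1)$, $C_1\ge1$, and finitely many systems $\{\cQ_n\}_{n\in\Z}$ of Borel partitions of $K$ with the following properties.
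\begin{itemize}
\item $\cQ_{n+1}$ refines $\cQ_n$.
\item Each $Q\in\cQ_n$ has a point $y_Q$ with $B(y_Q,\zeta^n/C_1)\subset Q\subset B(y_Q,C_1\zeta^n)$.
\item Each ball $B(x,r)$ lies in some $Q\in\cQ_n$ of one of the systems, with $r\le\zeta^n\le Cr$.
\end{itemize}
For $Q\in\cQ_n$ we put $Q^*=B(y_Q,17C_1\zeta^n)$ and $Q^{**}=B(y_Q,17AC_1\zeta^n)$. For fixed $n$, these balls have bounded overlap.

The second is the planar case of Serre's inequality \cite[Section~2]{Se}. If $S$ is a smooth, compactly supported field of nonnegative definite symmetric $2\times2$ matrices on $\R^2$, and its divergence is taken row by row, then
\begin{equation}\label{eq:serre}
\int_{\R^2}\det S\,d\xi\le C\Bigl(\int_{\R^2}|\dv S|\,d\xi\Bigr)^2 .
\end{equation}

In the next two lemmas we fix a ball $B(z,t)$ with $8At\le1$, one dyadic system, and an integer $n$ such that $\tau:=\zeta^n/t\le1/(18C_1)$. Let $\cQ$ be the family of cubes in $\cQ_n$ that meet $B(z,2At)$. Then $\#\cQ\le C\tau^{-\alpha}$, and $Q^{**}\subset B(z,3At)$ for $Q\in\cQ$.

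If $\cE$ is multiplied by a constant and $\Psi$ is divided by it, neither $e_u$ nor the constants in the estimates above change. We may therefore normalize $\rho(z,t)=1$. In that case \eqref{eq:rec} and \eqref{eq:morrey} give
\begin{equation}\label{eq:holder}
\Osc_{B(y,\eta t)}v\le C\eta^\theta\,\nu_v(B(y,A\eta t))^{1/2}\qquad(v\in\cF,\ y\in B(z,7At),\ 0<\eta\le1).
\end{equation}

The first lemma says that two functions with controlled Laplacians are nearly proportional on most small cubes.

\begin{lemma}\label{lem:rank}
Suppose that $\rho(z,t)=1$. Let $\Lambda\ge1$, and let $w_1,w_2\in\cF$ satisfy $\nu_{w_i}(B(z,8At))\le4$ and $|\cE(w_i,v)|\le\Lambda\sup|v|$ for all $v\in\cF$ supported in $B(z,6At)$. Then the matrix-valued measure $\Gamma=(\nu_{w_i,w_j})_{i,j=1}^2$ satisfies
\[
\sum_{Q\in\cQ}\bigl(\det\Gamma(Q^*)\bigr)^{1/2}\le C\Lambda\tau^{\theta/2}.
\]
\end{lemma}

\begin{proof}
Let $w=(w_1,w_2)$, and let $\ph$ be a cutoff function for $B(z,3At)$. For $\chi\in C_c^\infty(\R^2)$, the chain and Leibniz rules give
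\[
\sum_j\int\ph\,\partial_j\chi(w)\,d\nu_{w_i,w_j}=2\cE(w_i,\ph\chi(w))-\int\chi(w)\,d\nu_{w_i,\ph}.
\]
The right-hand side is at most $C\Lambda\sup|\chi|$ in absolute value. Thus the image of $\ph\,\Gamma$ under $w$ is a compactly supported, nonnegative definite matrix-valued measure on $\R^2$ whose divergence has total variation at most $C\Lambda$. Let $S_\eps$ be its convolution with a nonnegative mollifier of integral one that is at least $C^{-1}\eps^{-2}$ on the disc of radius $2\eps$ about the origin. By \eqref{eq:serre}, $\int\det S_\eps\le C\Lambda^2$.

Let $\cQ(\eps)$ consist of those $Q\in\cQ$ with $\operatorname{diam}w(Q^*)\le\eps$, and let $D_Q$ be the disc with center $w(y_Q)$ and radius $\eps$. By bounded overlap,
\[
S_\eps\ge C^{-1}\eps^{-2}\sum_{Q\in\cQ(\eps)}1_{D_Q}\,\Gamma(Q^*)
\]
in the order of symmetric matrices. The determinant is monotone and superadditive on nonnegative definite matrices. Integrating, we obtain
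\begin{equation}\label{eq:det}
\sum_{Q\in\cQ(\eps)}\det\Gamma(Q^*)\le C\Lambda^2\eps^2 .
\end{equation}

Put $\ell_Q=\tr\Gamma(Q^{**})$. Then $\sum_Q\ell_Q\le C$, and $\operatorname{diam}w(Q^*)\le C\tau^\theta\ell_Q^{1/2}$ by \eqref{eq:holder}. For $k\in\Z$, there are at most $C\min\{2^k,\tau^{-\alpha}\}$ cubes with $2^{-k-1}<\ell_Q\le2^{-k}$, and there are none if $k<-C$. Apply \eqref{eq:det} with $\eps=C\tau^\theta2^{-k/2}$, and then the Schwarz inequality. These cubes contribute at most
\[
C\Lambda\tau^\theta\min\{1,2^{-k}\tau^{-\alpha}\}^{1/2}
\]
to the sum in question, while cubes with $\ell_Q=0$ contribute nothing. Summation over $k$ gives $C\Lambda\tau^\theta\log(2/\tau)\le C\Lambda\tau^{\theta/2}$.
\end{proof}

As a consequence, the oscillation of a function is governed by its mutual energies with a single harmonic function. We use the convention $0/0=0$, and put $c_*=\theta^2/(4(\alpha+\beta))$.

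\begin{lemma}\label{lem:osc}
Let $u,h\in\cF$, with $h$ harmonic in $B(z,8At)$. Suppose that a number $L\ge1$ and a finite measure $\sigma$ satisfy $\nu_u(Q)\le L\nu_h(Q^*)+\sigma(Q^*)$ for all $Q\in\cQ$. Set
\[
I=(\nu_u+\nu_h)(B(z,8At)),\qquad J=\sum_{Q\in\cQ}\frac{\nu_{u,h}(Q)^2}{\nu_h(Q)}+\sigma(B(z,8At)).
\]
Then
\[
\Bigl(\Osc_{B(z,t)}u\Bigr)^2\le CL\,\rho(z,t)\,(\tau^{c_*}I+\tau^{-c_*}J).
\]
\end{lemma}

\begin{proof}
The case $I=0$ follows from \eqref{eq:morrey}. By scaling we may assume $\rho(z,t)=1$ and $I=1$. Put $\eta=\tau^{\theta/(4(\alpha+\beta))}$, so that $\eta^\theta=\tau^{c_*}$.

We first replace $u$ by a function whose Laplacian is a measure. Let $P$ be a maximal $\eta t$-separated subset of $B'=B(z,7At)$; then $\#P\le C\eta^{-\alpha}$. Let $\cF_0$ consist of the $v\in\cF$ that vanish on $P$ and outside $B'$. By \eqref{eq:holder}, $\sup|v|\le C\eta^\theta\cE(v)^{1/2}$ for $v\in\cF_0$, and $(\cF_0,\cE)$ is a Hilbert space. Let $v_0$ be the $\cE$-orthogonal projection of $u$ onto $\cF_0$, and put $w=u-v_0$. Since $\nu_{v_0}(K)=\nu_{u,v_0}(\overline{B'})$, we have $\nu_{v_0}(K)\le1$. Hence
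\begin{equation}\label{eq:w}
\sup|v_0|\le C\tau^{c_*},\qquad\nu_w(B(z,8At))\le4.
\end{equation}

For $y\in P\cap B(z,6At)$, let $\ph_y$ be a cutoff function for $B(y,\eta t/2)$. Then $\cE(\ph_y)\le C\eta^{-\beta}$. If $v\in\cF$ is supported in $B(z,6At)$, then $v-\sum_yv(y)\ph_y\in\cF_0$, and so
\[
|\cE(w,v)|\le\sum_y|v(y)|\,|\cE(w,\ph_y)|\le C\eta^{-\alpha-\beta}\sup|v|=C\tau^{-\theta/4}\sup|v|.
\]
Lemma~\ref{lem:rank} now applies to the pair $(w,h)$. For its matrix-valued measure $\Gamma$ we get
\begin{equation}\label{eq:detwh}
\sum_{Q\in\cQ}(\det\Gamma(Q^*))^{1/2}\le C\tau^{\theta/4}\le C\tau^{c_*}.
\end{equation}

Let $\ph$ be a cutoff function for $B(z,At)$. Because $\ph v_0\in\cF_0$, the Leibniz rule gives $\int\ph\,d\nu_{w,v_0}=-\int v_0\,d\nu_{w,\ph}$. By \eqref{eq:w}, this is at most $C\tau^{c_*}$ in absolute value. Also $\Osc_Q\ph\le C\tau^\theta$ for $Q\in\cQ$, by \eqref{eq:holder}. Using \eqref{eq:morrey} for $w$, we find
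\begin{equation}\label{eq:pair}
\begin{aligned}
\Bigl(\Osc_{B(z,t)}u\Bigr)^2&\le C\tau^{c_*}+C\int\ph\,d\nu_w
\le C\tau^{c_*}+C\Bigl|\int\ph\,d\nu_{w,u}\Bigr|\\
&\le C\tau^{c_*}+C\sum_{Q\in\cQ}|\nu_{w,u}(Q)|.
\end{aligned}
\end{equation}

For $Q\in\cQ$, put $b_Q=\nu_{w,h}(Q^*)/\nu_h(Q^*)$ and $w_Q=w-b_Qh$. Then
\[
b_Q^2\nu_h(Q^*)+\nu_{w_Q}(Q^*)=\nu_w(Q^*),\qquad\nu_{w_Q}(Q^*)\,\nu_h(Q^*)=\det\Gamma(Q^*).
\]
With the hypothesis on $\nu_u(Q)$, it follows that
\begin{align*}
|\nu_{w,u}(Q)|&\le|b_Q|\,|\nu_{u,h}(Q)|+\nu_{w_Q}(Q^*)^{1/2}\nu_u(Q)^{1/2}\\
&\le\nu_w(Q^*)^{1/2}\Bigl\{\frac{|\nu_{u,h}(Q)|}{\nu_h(Q)^{1/2}}+\sigma(Q^*)^{1/2}\Bigr\}+(L\det\Gamma(Q^*))^{1/2}.
\end{align*}
Sum over $Q$, using the Schwarz inequality, bounded overlap and \eqref{eq:detwh}. The sum is at most $CJ^{1/2}+CL\tau^{c_*}$. Since $J^{1/2}\le\tau^{c_*}+\tau^{-c_*}J$, the claim follows from \eqref{eq:pair}.
\end{proof}

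\begin{proposition}\label{prop:sup}
Let $q=\infty$, $f\in\cF$, $h\in\cD$ and $a=Z_{f,h}/Z_h$. Then, for $\nu_h$-a.e.\ $x$,
\[
N_r(f-a(x)h)=o(N_r(h))\qquad(r\to0).
\]
In particular $N_r(f)/N_r(h)\to|a(x)|$, and \eqref{eq:comph} holds for $q=\infty$.
\end{proposition}

\begin{proof}
Put $\eps=\theta/(2+\theta)$. Note that $a=d\nu_{f,h}/d\nu_h\in L^2(\nu_h)$. For each dyadic system, let $a_n$ be the function that equals $a_Q:=\nu_{f,h}(Q)/\nu_h(Q)$ on $Q\in\cQ_n$. This is a martingale under $\nu_h$, and it converges to $a$ almost everywhere and in $L^2(\nu_h)$. For $Q_0\in\cQ_n$, define
\[
D_k(Q_0)=\int_{Q_0}(a_{n+k}-a_n)^2\,d\nu_h,\qquad D(Q_0)=\sum_{k\ge1}\zeta^{\eps k}D_k(Q_0).
\]
By the orthogonality of martingale differences,
\[
\sum_{n\ge0}\sum_{Q_0\in\cQ_n}D(Q_0)\le\sum_{k\ge1}k\,\zeta^{\eps k}\int a^2\,d\nu_h<\infty.
\]
Let $Q_n(x)$ be the cube of $\cQ_n$ containing $x$. For each rational $c\in(0,1)$, Lemma~\ref{lem:meas}(ii) shows that $\sum_{n\ge0}D(Q_n(x))/\nu_h(B(x,c\zeta^n))$ is $\nu_h$-integrable. Hence, for $\nu_h$-a.e.\ $x$, in every system and for all such $c$,
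\begin{equation}\label{eq:mart}
a_n(x)\to a(x),\qquad D(Q_n(x))=o\bigl(\nu_h(B(x,c\zeta^n))\bigr).
\end{equation}

Let $E$ be a $\lambda$-good set for some $\lambda$. Fix $x\in E\cap\operatorname{supp}\nu_h$ at which \eqref{eq:far} and \eqref{eq:mart} hold. For small $r$, choose a system and a cube $Q_0\in\cQ_n$ with $B(x,r)\subset Q_0$ and $r\le\zeta^n\le Cr$. Put
\[
u=f-a_{Q_0}h,\qquad W(r)=D(Q_0)+M_\eps(x,r).
\]
Then $a_{Q_0}\to a(x)$ as $r\to0$. By \eqref{eq:far}, \eqref{eq:mart} and \eqref{eq:lower},
\begin{equation}\label{eq:W}
\rho(x,r)W(r)=o(N_r(h)^2).
\end{equation}
It suffices to prove that $N_r(u)=o(N_r(h))$. We take $r$ so small that $|a_{Q_0}|\le|a(x)|+1$, and put $L=2\lambda+2(|a(x)|+1)^2$. From \eqref{eq:split},
\begin{equation}\label{eq:splitu}
\nu_u(B(z,t))\le L\nu_h(B(z,17t))+2\sigma_t(B(z,t))\qquad(z\in K,\ t\le s_0/3).
\end{equation}

Fix $0<\eta\le1/(18C_1)$. Let $y\in B(x,r)$, and let $\{z_j\}$ be the chain of \eqref{eq:chain}. For each $j$, choose $k=k(j)\ge1$ such that $s:=\zeta^{n+k}$ and $\tau_j:=s/t_j$ satisfy
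\[
\zeta\eta(s_j/r)^{\theta/2}<\tau_j\le\eta(s_j/r)^{\theta/2}.
\]
We apply Lemma~\ref{lem:osc} on $B(z_j,t_j)$, with the partition $\cQ_{n+k}$ and $\sigma=2\sigma_s$. Its hypothesis holds by \eqref{eq:splitu} with $z=y_Q$ and $t=C_1s$. Denote the quantities in that lemma by $I_j$ and $J_j$.

The cubes that occur meet $B(x,r)$, so they lie in $Q_0$. For them, $\nu_{u,h}(Q)^2/\nu_h(Q)=(a_Q-a_{Q_0})^2\nu_h(Q)$. Since $r/s\le C\eta^{-1}(r/s_j)^{1+\theta/2}$, our choice of $\eps$ gives
\[
J_j\le J_j':=D_k(Q_0)+2\sigma_s(B(x,r))\le C(r/s)^\eps W(r)\le C\eta^{-1}(r/s_j)^{\theta/2}W(r).
\]
Next, $136At_j\le s_j/4$ and $8At_j\ge s$. So \eqref{eq:splitu}, and Lemma~\ref{lem:harm} on $B(z_j,s_j)$, give
\[
\rho(z_j,t_j)I_j\le CL\,e_h(z_j,s_j/4)^2+\rho(z_j,t_j)J_j'\le CL\,N_r(h)^2+\rho(z_j,t_j)J_j'.
\]
Finally, $\tau_j^{-c_*}\le C\eta^{-1}(r/s_j)^{\theta/2}$, and $\rho(z_j,t_j)\le C(s_j/r)^{2\theta}\rho(x,r)$ by \eqref{eq:rec}. Lemma~\ref{lem:osc} therefore yields
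\[
\Bigl(\Osc_{B(z_j,t_j)}u\Bigr)^2\le CL^2\Bigl\{\eta^{c_*}\Bigl(\frac{s_j}r\Bigr)^{c_*\theta/2}N_r(h)^2+\eta^{-2}\Bigl(\frac{s_j}r\Bigr)^\theta\rho(x,r)W(r)\Bigr\}.
\]
As $z_{j+1}\in B(z_j,t_j)$, the difference $|u(y)-u(x)|$ is at most the sum of these oscillations. The resulting bound does not depend on $y$, so
\[
N_r(u)\le CL\bigl\{\eta^{c_*/2}N_r(h)+\eta^{-1}(\rho(x,r)W(r))^{1/2}\bigr\}.
\]
By \eqref{eq:W}, $\limsup_{r\to0}N_r(u)/N_r(h)\le CL\eta^{c_*/2}$, and $\eta$ is arbitrary. The last assertion follows from $Z_{f,h}^2\le Z_fZ_h$.
\end{proof}

\section{Derivatives with respect to general reference functions}

\begin{proof}[Proof of Theorem~\ref{th:main}]
As $h$ runs through a countable dense subset of $\cD$, the sets $\{Z_h>0\}$ cover $K$ up to a $\nu$-null set. By Proposition~\ref{prop:mean} with $q=2$, each function in $\cF$ thus has a value $\nu$-a.e.

We claim that, for $u,v\in\cF$ and $\nu$-a.e.\ $x$ with $Z_v(x)>0$, we have $N_r(v)>0$ for small $r$ and
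\begin{equation}\label{eq:comp}
\limsup_{r\to0}\frac{N_r(u)}{N_r(v)}\le C\Bigl(\frac{Z_u(x)}{Z_v(x)}\Bigr)^{1/2}.
\end{equation}
By Lemma~\ref{lem:dense}, there are $h_n\in\cD$ with $Z_{v-h_n}\to0$ $\nu$-a.e., and then $Z_{h_n}\to Z_v$ $\nu$-a.e. Apply \eqref{eq:comph} to the pairs $(u,h_n)$ and $(v-h_n,h_n)$, and use $N_r(v)\ge N_r(h_n)-N_r(v-h_n)$. For large $n$, the left-hand side of \eqref{eq:comp} is at most
\[
\frac{C(Z_u/Z_{h_n})^{1/2}}{1-C(Z_{v-h_n}/Z_{h_n})^{1/2}}\,(x).
\]
Letting $n\to\infty$ proves the claim.

For $x\in K_g$, put $a=\bZ(x)^{-1}(Z_{f,g_i}(x))_{i=1}^p$. At almost every such point, the matrix of energy densities of $(f,g_1,\dots,g_p)$ has rank $p$. So the Schur complement of $\bZ(x)$ in it vanishes, that is,
\begin{equation}\label{eq:schur}
Z_{f-b\cdot g}(x)=(a-b)\cdot\bZ(x)(a-b)\qquad\text{for all }b\in\Q^p.
\end{equation}
Write $N_r(g)=\|\,|g-g(x)|\,\|_{q,x,r}$, so that $N_r(g_1)\le N_r(g)\le\sum_iN_r(g_i)$. Outside a null set, \eqref{eq:comp} holds for all pairs of rational linear combinations of $f,g_1,\dots,g_p$. For $b\in\Q^p$ we obtain
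\[
\limsup_{r\to0}\frac{N_r(f-a\cdot g)}{N_r(g)}\le|a-b|+C\Bigl(\frac{Z_{f-b\cdot g}(x)}{Z_{g_1}(x)}\Bigr)^{1/2}.
\]
By \eqref{eq:schur}, the right-hand side tends to zero as $b\to a$. This proves \eqref{eq:main} with $\frac{df}{dg}(x)=a$. The case $b=0$ of \eqref{eq:schur} gives \eqref{eq:formula}.

For uniqueness, apply \eqref{eq:comp} with $u=g_i$ and $v=b\cdot g$, where $b\in\Q^p\setminus\{0\}$. Since $\bZ(x)$ is positive definite, there is $c_x>0$, independent of $b$, such that
\[
\liminf_{r\to0}\frac{N_r(b\cdot g)}{N_r(g)}\ge c_x|b|.
\]
The ratio is $1$-Lipschitz in $b$, so this extends to all $b\in\R^p$. Hence, if $a$ is replaced by $a'$, the lower limit of the ratio in \eqref{eq:main} is at least $c_x|a-a'|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sup}]
Continuity was shown in Section~5. Let $h,h'\in\cD$. By Proposition~\ref{prop:sup}, at almost every point where $Z_hZ_{h'}>0$, the ratio $N_r(h')/N_r(h)$ tends to $|Z_{h,h'}|/Z_h$ and its reciprocal tends to $|Z_{h,h'}|/Z_{h'}$. Hence $Z_{h,h'}^2=Z_hZ_{h'}$ $\nu$-a.e. A nonnegative definite matrix whose $2\times2$ principal minors all vanish has rank at most one. Since $\cD$ is dense, $p(x)=1$ $\nu$-a.e. Thus $K_g=\{Z_g>0\}$ up to a null set, and the rest follows from Theorem~\ref{th:main} and $N_r(g)\le\Osc_{B(x,r)}g$.
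\end{proof}

We next show that the restriction on $q$ is needed.

\begin{proposition}\label{prop:sharp}
Suppose that $V(x,r)\asymp r^{d_f}$ for $r\le1$ and $\Psi(r)=r^{d_w}$. Assume either that $d_f(1-2/q)>d_w$, or that $q=\infty$ and $d_f=d_w$. Then some $f\in\cF$ belongs to $L^q(B,\mu)$ for no ball $B$. For this $f$ and any bounded reference functions, \eqref{eq:main} fails at every point.
\end{proposition}

\begin{proof}
Let $B$ be a ball with center $x$, and let $\ph_s$ be a cutoff function for $B(x,s)$. For small $s$, we have $\|\ph_s\|_\cF\le Cs^{(d_f-d_w)/2}$ and $\|\ph_s\|_{L^q(B)}\ge C^{-1}s^{d_f/q}$. In the first case, the ratio of the latter norm to the former is unbounded. In the second case, the functions $\ph_{4^{-k}}$ have energy measures on disjoint annuli. So $n^{-1}\sum_{k=1}^n\ph_{4^{-k}}$ tends to zero in $\cF$, although it equals $1$ near $x$.

In either case, the closed, convex and symmetric sets $\{f\in\cF\mid\|f\|_{L^q(B)}\le n\}$ have empty interior. Apply Baire's theorem as $n$ runs through the positive integers and $B$ through a countable base.
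\end{proof}

Finally, we return to the setting of \cite[Section~5]{H10}, where no metric is used. Let $K$ be a connected p.c.f.\ self-similar set with a regular harmonic structure. Its index is one by \cite{H13a}. Let $K_w=\psi_w(K)$ be the cell of a word $w$, $r_w$ its resistance weight, and $[x]_n$ the word of length $n$ whose cell contains $x$.

\begin{proposition}\label{prop:pcf}
Let $f,g\in\cF$, where $\nu_g$ is a minimal energy-dominant measure. The remainder $R_x$ of \cite[Theorem~5.4]{H10} satisfies
\[
\lim_{n\to\infty}\frac{\sup_{K_{[x]_n}}|R_x|}{\Osc_{K_{[x]_n}}g}=0\qquad\text{for $\nu_g$-a.e.\ }x.
\]
\end{proposition}

\begin{proof}
Let $g_n$ be the function that agrees with $g$ at the vertices of level $n$ and is harmonic in each cell of that level. Let $w$ be a word of length $n\ge m$. The function $g_m\circ\psi_w$ is harmonic, and $(g-g_n)\circ\psi_w$ is $\cE$-orthogonal to all harmonic functions. Since $\nu_u(K_w)=2r_w^{-1}\cE(u\circ\psi_w)$, it follows that $\nu_{g-g_n}(K_w)\le\nu_{g-g_m}(K_w)$. By martingale convergence and $\cE(g-g_m)\to0$,
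\[
\limsup_{n\to\infty}\frac{\nu_{g-g_n}(K_{[x]_n})}{\nu_g(K_{[x]_n})}\le\inf_m\frac{d\nu_{g-g_m}}{d\nu_g}(x)=0\qquad\text{for $\nu_g$-a.e.\ }x.
\]
On the finite-dimensional space of harmonic functions, $\cE^{1/2}$ is dominated by the oscillation on the boundary vertices. Hence, for $w=[x]_n$ and all large $n$,
\[
\Osc_{K_w}g\ge C^{-1}\{r_w\nu_{g_n}(K_w)\}^{1/2}\ge C^{-1}\{r_w\nu_g(K_w)/2\}^{1/2}.
\]
On the other hand, $\sup_{K_w}|R_x|\le C\{r_w\nu_{R_x}(K_w)\}^{1/2}$ by \cite[Lemma~5.1]{H10}. The proof of \cite[Theorem~5.4]{H10} shows that $\nu_{R_x}(K_{[x]_n})/\nu_g(K_{[x]_n})\to0$ along the full sequence, for $\nu_g$-a.e.\ $x$. This completes the proof.
\end{proof}

\begin{remark}
(i) Under the hypotheses on $V$ and $\Psi$ in Proposition~\ref{prop:sharp}, that proposition and Theorem~\ref{th:main} decide every $q\in[1,\infty]$ when $d_f\le d_w$. When $d_f>d_w$, only $q=2d_f/(d_f-d_w)$ is left. At this exponent the geometric decay behind \eqref{eq:G} disappears, and we do not know whether \eqref{eq:main} holds.

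(ii) The geodesic property is used to construct the chain \eqref{eq:chain} inside the given ball. Under full off-diagonal heat kernel estimates, the metric is bi-Lipschitz equivalent to a geodesic one \cite[Section~1 and Appendix~A.1]{KM}. Theorem~\ref{th:main} then applies to the balls of every such geodesic metric.
\end{remark}

\end{document}
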